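\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\ca}{\mathsf a}
\newcommand{\cc}{\mathsf c}
\newcommand{\K}{\mathcal K}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Supersymmetric gyratons in five dimensions\\ to all orders in the derivative expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct AdS$_5$ gyratons in an arbitrary higher-derivative completion of five-dimensional gauged supergravity with abelian vector multiplets. To all orders in $\alpha'$, and after a local field redefinition, the gauge fields, the Sagnac connection and the Killing spinors keep their two-derivative form. The wave profile does not. It is given by a single Poisson equation on hyperbolic space, whose source is fixed by the 't~Hooft anomalies of the dual theory, and we solve this equation in closed form for a thin beam. In minimal supergravity, the two-derivative gyratons all remain exact if and only if the central charges $\ca$ and $\cc$ coincide. The obstruction is visible in the holographic stress tensor, which has a logarithmic tail proportional to $3\cc-2\ca$.
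\end{abstract}

\section{Introduction}

Higher-derivative terms carry the imprint of string theory on supergravity, and supersymmetric solutions offer the best chance of controlling them. For five-dimensional gauged supergravity, the BPS solutions of the two-derivative theory have been classified \cite{GG,GS} and the four-derivative action is known \cite{HOT,LS,CRT1,CRT2}. Corrected solutions are much harder to obtain. Most applications avoid them by evaluating the first correction to the action on an uncorrected background.

Gyratons are the fields of spinning beams that move at the speed of light \cite{FF,FZ}. Caldarelli, Klemm and Zorzan \cite{CKZ} embedded them in two-derivative gauged supergravity, found the condition under which they are supersymmetric, and computed their holographic stress tensor. The scalar curvature invariants of these metrics equal those of AdS. On this basis it was suggested in \cite{FZ}, and asserted in \cite{CKZ}, that they receive no $\alpha'$ corrections. The field equations are tensors, however, so the invariants do not decide the question.

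Waves without rotation are known to be exact in large classes of theories \cite{HS,HI,GHS}, by a counting of boost weights that we shall also use (see \cite{CGHP}). Less is known with rotation. The Einstein--Maxwell fields for which all corrections vanish identically do not include waves on AdS \cite{KO}. The type III solutions of \cite{KMPP} require $C_{acde}C_b{}^{cde}=0$, which fails for a general gyraton. Exact gyratons have been found in four dimensions, on a flat background in higher-derivative gravity \cite{KMDK} and in curvature-squared supergravity \cite{LLPP}. To our knowledge, no higher-derivative version of the solutions of \cite{CKZ} is available, even at four derivatives.

In this paper we obtain them to all orders. The metric is
\begin{equation}\label{metric}
ds^2=\frac1{z^2}\left(-2\,du\,dv+\Phi\,du^2+2\Psi_i\,dx^i du+dx^idx^i\right),\qquad x^i=(x,y,z),
\end{equation}
with $v$-independent functions. The graviphoton is $h\,du$ and the other gauge fields are $h^m du$. We show that for any functions $h,h^m$ that are harmonic on H$^3$ and depend arbitrarily on $u$, there is an exact solution preserving two supercharges. Its connection $\Psi$ is the two-derivative one. Its profile is $\Phi=z^2\Upsilon+(z\p_z-2)W$, where $\Upsilon$ is an explicit bilinear in the harmonic functions and
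\begin{equation}\label{main}
\Delta_HW=\frac{z^2}{\cc}\left[\frac14\tau_{mn}h^mh^n-\frac{32}3\big(\cc-(\cc-\ca)z\p_z\big)h^2-\frac13k_m\,h\,z\p_zh^m\right].
\end{equation}
Here $\Delta_H$ is the Laplacian of H$^3$. The constants $\tau_{mn}=-3\,{\rm Tr}\,RQ_mQ_n$ and $k_m={\rm Tr}\,Q_m$ are anomalies of the flavour charges $Q_m$ of the dual theory. No other higher-derivative coupling enters.

We first treat the minimal theory. We reduce its action to a normal form, derive the exact equations for all gyratons, supersymmetric or not, prove that the Killing spinors are uncorrected, and solve for the profile. We then add vector multiplets. Finally we compute the stress tensor, and use it to show that the corrections in (\ref{main}) cannot be removed by field redefinitions. Besides the standard holographic dictionary, we take two results from the literature: the counting of superconformal three-point functions \cite{Osborn,BHT}, and the coefficients of the four-derivative invariants \cite{CRT1,CRT2}.

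\section{Exact gyratons in minimal gauged supergravity}

\subsection{The action}\label{action}

We set the AdS radius to one and give the gravitino unit charge.\footnote{The signature is mostly plus. Indices $a,b,\dots$ are five-dimensional, $i,j,\dots$ run over $(x,y,z)$, and $\alpha,\beta$ over $(x,y)$. We write $\Delta=\p_i\p_i$ and $\Delta_\perp=\p_\alpha\p_\alpha$, and $\langle ij\rangle$ denotes the symmetric traceless part. We take $\varepsilon_{xyz}=\varepsilon_{xy}=1$, $\sqrt{-g}\,\epsilon^{uvxyz}=-1$ and $\gamma^{abcde}=i\epsilon^{abcde}$. Up to a sign, our gauge field is $\sqrt3$ times that of \cite{CKZ}.} The two-derivative Lagrangian and supercovariant derivative are
\begin{gather}
16\pi G\,\mathcal L_0=R+12-\frac13F_{ab}F^{ab}+\frac2{27}\epsilon^{abcde}A_aF_{bc}F_{de}\,,\label{L0}\\
D_a=\nabla_a-iA_a+\frac12\gamma_a+\frac i{12}\Gamma_a\,,\qquad \Gamma_a=(\gamma_a{}^{bc}-4\delta_a^b\gamma^c)F_{bc}\,.\label{D}
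\end{gather}
The sign of the Chern--Simons term will matter, and it can be checked as follows. With $\mathbb F=\gamma^{ab}F_{ab}$ one has $\gamma^a\Gamma_a=-\mathbb F$ and $\Gamma_a\gamma^a=7\mathbb F$. The spinor trace of $\gamma^b[D_a,D_b]$ is then proportional to $\nabla^bF_{ba}+\frac16\epsilon_{abcde}F^{bc}F^{de}$, which is the Maxwell equation of (\ref{L0}).

By a \emph{curvature} we mean $F_{ab}$, the tensor
\[
\tilde R_{abcd}=R_{abcd}+g_{ac}g_{bd}-g_{ad}g_{bc}\,,
\]
or a covariant derivative of either. By a \emph{completion} we mean a locally supersymmetric theory with the following properties.
\begin{itemize}
\item Its action and transformation rules are formal power series in $\alpha'$ that start from (\ref{L0}) and (\ref{D}).
\item Each coefficient is local, covariant and polynomial in the curvatures. The action may also contain the Chern--Simons terms $A\wedge F\wedge F$ and $A\wedge R_{ab}\wedge R^{ab}$.
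\item It has a maximally supersymmetric AdS$_5$ vacuum, whose exact radius is our unit of length.
\end{itemize}
Field redefinitions will shift $g_{ab}$ and $A_a$ by tensors of order $\alpha'$ that are polynomial in the curvatures and vanish in the vacuum.

We claim that such redefinitions bring the bosonic Lagrangian to the form
\begin{align}
16\pi G\,\mathcal L={}&(1-8\lambda)(R+12)+\lambda\big(\tilde R_{abcd}\tilde R^{abcd}-4\tilde R_{ab}\tilde R^{ab}+\tilde R^2\big)-\frac t4F_{ab}F^{ab}\nonumber\\
&+\epsilon^{abcde}A_a\big(\kappa\,F_{bc}F_{de}+\nu\,R_{bcfg}R_{de}{}^{fg}\big)\nonumber\\
&+w\,C_{abcd}F^{ab}F^{cd}+\mu\,C_{ab}{}^{cd}C_{cd}{}^{ef}C_{ef}{}^{ab}+O(4)\,,\label{normal}
\end{align}
where $O(4)$ stands for terms with at least four curvatures and the couplings are series in $\alpha'$. This list of vertices is familiar from three-point functions \cite{HM,CEMZ}. We need it as a statement about local actions, so we give a direct proof. The proof applies unchanged to several gauge fields.

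Terms with at most one curvature combine, up to total derivatives, into a multiple of $R+12$, because the vacuum is a solution. We treat the others order by order in $\alpha'$. At each order we take quadratic terms before cubic ones, and terms with more derivatives first. A term containing $\tilde R_{ab}$ or $\nabla^aF_{ab}$ can be traded by a redefinition for terms with more curvatures or of higher order in $\alpha'$. A commutator of derivatives gives terms with fewer derivatives or more curvatures. Terms of these kinds are dealt with later in the induction.

Modulo such terms, each factor is a Weyl tensor or a field strength obeying the free field equations of flat space. We write the derivatives acting on it as a momentum. The momenta are null and, after integration by parts, sum to zero, so they are mutually orthogonal. Regard $F$ as one antisymmetric pair of indices and $C$ as two. A pair $X$ on a factor of momentum $p_X$ satisfies
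\[
p_X^aX_{ab}=0\,,\qquad p_{X[a}X_{bc]}=0\,,
\]
and any contraction between the two pairs of one Weyl tensor vanishes. If the term contains $\epsilon^{abcde}$, we eliminate it by writing one pair in terms of its dual three-form $U_{abc}$. This form is again closed and transverse. By the first Bianchi identity, it has no contraction with the other pair of its factor.

In a quadratic term there is only one momentum, and all its contractions vanish. Only $F^2$ and $C^2$ remain, and the latter can be traded for the second term of (\ref{normal}).

In a cubic term, a momentum contracted into one factor either gives zero or equals, up to sign, the momentum of either of the other two. For pairs $X,Y$ on different factors, the Bianchi identity for $Y$ gives
\begin{equation}\label{short}
p_Y^aX_{ab}Y^{bc}=-\tfrac12X_{ab}Y^{ab}\,p_Y^c\,.
\end{equation}
Following the contractions from a momentum through successive pairs we obtain a chain, and (\ref{short}) shortens it by two. A chain that ends on another momentum thus reduces to $p\cdot q$ or to $p^aX_{ab}q^b$, both of which vanish. This removes all parity-even terms with derivatives.

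In a parity-odd term three chains start at $U$. At least one ends on a momentum, and we shorten it to length zero or one. If the length is zero, we have $p^aU_{abc}$. The index $b$ is contracted either with a momentum, which gives zero, or with a pair $Y$, in which case (\ref{short}) applies with $U$ in place of $X$. If the length is one, we use the closure of $U$,
\begin{equation}\label{short2}
2p_U^aY_{ab}U^{bcd}=Y_{ab}\big(U^{abc}p_U^d-U^{abd}p_U^c\big)\,.
\end{equation}
In both cases the term now contains $U_{abc}Y^{ab}$, followed by a chain that ends on a momentum. Shortening this chain leaves either $U_{abc}Y^{ab}p_Y^c=0$ or
\[
\mathcal T(Y,Z)=U_{abc}Y^{ab}Z^{cd}p_{Ud}\,.
\]
Contracting (\ref{short2}) with $Z_{cd}$ shows that $\mathcal T$ is antisymmetric in $Y$ and $Z$. But it is also symmetric. If $Y$ and $Z$ belong to one Weyl tensor, this is the pair symmetry. Otherwise (\ref{short}) gives $\mathcal T(Y,Z)=-2U_{abc}p_Y^aY^{bd}Z_d{}^c$, which is symmetric because $p_Y=-p_Z$ when contracted with $U$. Hence $\mathcal T=0$.

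Only cubic terms without derivatives are left. There is one of type $CFF$, and none of type $CCF$ because $C_{acde}C_b{}^{cde}$ is symmetric. The two of type $CCC$ are proportional in five dimensions, by antisymmetrization over six indices. A term $FFF$ requires three different gauge fields. This proves (\ref{normal}).

\subsection{The field equations}\label{eom}

Consider the metric (\ref{metric}) with $A=h(u,x^i)\,du$, and define
\begin{gather*}
B_i=\varepsilon_{ijk}\p_j\Psi_k\,,\qquad \theta=z\p_z\,,\\
L=\Delta-\frac3z\p_z\,,\qquad \Delta_H=z^2\Delta-z\p_z=\theta(\theta-2)+z^2\Delta_\perp\,.
\end{gather*}
Assign degree one to $\Psi_i$, $h$ and $\p_u$, and degree two to $\Phi$. The components of any covariant tensor are polynomials in these quantities and their $x^i$-derivatives, with coefficients that are powers of $z$. The rescaling $u\to su$, $v\to v/s$ preserves the ansatz. It shows that a component with $n_u$ lower indices $u$ and $n_v$ lower indices $v$ is homogeneous of degree $n_u-n_v$.

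The part of degree zero is the value in the vacuum, where the curvatures vanish. A product of $n$ curvatures therefore has degree at least $n$. It follows that:
\begin{itemize}
\item scalars take their vacuum values;
\item a vector that is quadratic in the curvatures vanishes, as does a two-index tensor that is cubic;
\item a quadratic two-index tensor has only a $uu$ component, which is bilinear in $\Psi$ and $h$ and has no $u$-derivatives.
\end{itemize}
In particular, the $O(4)$ terms drop out of the field equations.

Write the metric variation as $16\pi G\,\delta S=-\int\!\sqrt{-g}\,\mathcal E^{ab}\delta g_{ab}$. The first two terms of (\ref{normal}) equal $R+12+\lambda(\mathcal X+4R+24)$, where $\mathcal X$ is the Gauss--Bonnet density. They contribute $G_{ab}-6g_{ab}+\lambda H_{ab}$, where $H_{ab}$ is the Lanczos tensor built from $\tilde R_{abcd}$. The variations of the Chern--Simons and cubic terms are at least quadratic in the curvatures, since $R_{ab}\wedge R^{ab}$ involves only the Weyl tensor. The Maxwell equation and the $ui$ Einstein equations are thus those of the two-derivative theory \cite{CKZ},
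\begin{equation}\label{linear}
\Delta_Hh=0\,,\qquad \varepsilon_{ijk}\p_j\big(z^{-3}B_k\big)=0\,.
\end{equation}
Only the $uu$ equation remains. Its Einstein part is \cite{CKZ}
\[
G_{uu}-6g_{uu}=-\frac12L\Phi+\p_u\Big(\p_i\Psi_i-\frac3z\Psi_z\Big)+\frac12B_iB_i\,,
\]
and the Maxwell term adds $-\frac t2z^2\p_ih\,\p_ih$.

For the other terms we use the conformal metric $\hat g=z^2g$. Let $J_i=\varepsilon_{ijk}\p_jB_k$. The components of degree one of the curvature of $\hat g$ are
\begin{gather*}
\hat R_{uijk}=\tfrac12\varepsilon_{jkl}\p_iB_l\,,\qquad \hat R_{ui}=\tfrac12J_i\,,\\
\hat C_{uijk}=\tfrac12\varepsilon_{jkl}\p_iB_l-\tfrac16(\delta_{ik}J_j-\delta_{ij}J_k)\,,\qquad \hat C_{uiuv}=-\tfrac16J_i\,.
\end{gather*}
Define $N_{ij}=\hat C_{uikl}\hat C_{ujkl}-2\hat C_{uiuv}\hat C_{ujuv}$. Its trace is $\frac12\p_iB_j\p_iB_j-\frac5{18}J_iJ_i$, and (\ref{linear}) gives $J_iJ_i=9B_\alpha B_\alpha/z^2$. Therefore
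\[
H_{uu}=2C_{ucde}C_u{}^{cde}=2z^2N_{ii}=z^2\p_iB_j\p_iB_j-5B_\alpha B_\alpha\,.
\]

The contributions of $\nu$, $w$ and $\mu$ contain no $u$-derivatives, so we may compute them with $u$-independent fields. Add $\sigma(x^i)\,dv^2$ to $\hat g$. This changes $16\pi G\sqrt{-g}\,\mathcal L$ by $-z^{-3}\sigma\,\mathcal E_{uu}$, up to a total derivative, and produces
\[
\hat R_{vivj}=-\tfrac12\p_i\p_j\sigma\,,\qquad \hat C_{vivj}=-\tfrac12\p_{\langle i}\p_{j\rangle}\sigma\,.
\]
In terms of $\hat g$, the $\nu$ term is unchanged and the $w$ and $\mu$ terms acquire a factor $z$. Their parts linear in $\sigma$ are
\[
-4\nu\,h\,\p_i\p_j\sigma\,\p_jB_i-2z\,\p_{\langle i}\p_{j\rangle}\sigma\,\big(w\,\p_ih\,\p_jh+3\mu N_{ij}\big)\,.
\]
Integrating by parts and using $\p_iB_i=0$, we obtain the exact Siklos equation
\begin{align}
L\Phi-2\p_u\Big(\p_i\Psi_i-\frac3z\Psi_z\Big)={}&B_iB_i-t\,z^2\p_ih\,\p_ih+2\lambda\big(z^2\p_iB_j\p_iB_j-5B_\alpha B_\alpha\big)\nonumber\\
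&+8\nu\,z^3\p_j\big(\p_ih\,\p_jB_i\big)\nonumber\\
&+4z^3\p_i\p_j\Big[z\big(w\,\p_{\langle i}h\,\p_{j\rangle}h+3\mu N_{\langle ij\rangle}\big)\Big]\,.\label{siklos}
\end{align}
Equations (\ref{linear}) and (\ref{siklos}) are the complete field equations, to all orders in $\alpha'$. They are linear when solved in this order. We have not used supersymmetry so far, so they hold in any Einstein--Maxwell effective theory of this type.

\subsection{Killing spinors}\label{spinors}

Take the frame
\[
e^+=\frac{du}z\,,\qquad e^-=\frac1z\Big(dv-\frac12\Phi\,du-\Psi_idx^i\Big)\,,\qquad e^i=\frac{dx^i}z\,.
\]
On spinors $\eta$ with $\gamma^+\eta=0$ one has $\gamma^{ij}=i\varepsilon_{ijk}\gamma^k$, and (\ref{D}) becomes
\begin{equation}\label{Deta}
D\eta=d\eta+\frac{dz}{2z}\,\eta+\frac12e^a\gamma_a(1-\gamma^z)\eta
+i\,du\Big[\Big(\frac z2\p_kh-\frac14B_k\Big)\gamma^k-h\Big]\eta\,.
\end{equation}
Let $\varepsilon=z^{-1/2}\varepsilon_0$, with $\varepsilon_0$ constant, $\gamma^+\varepsilon_0=0$ and $\gamma^z\varepsilon_0=\varepsilon_0$. These spinors correspond to two real supercharges. For any $\Phi$, they satisfy $D\varepsilon=0$ if and only if
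\begin{equation}\label{bps}
B_i=2b_i\,,\qquad b_i=z\p_ih-2h\,\delta_{iz}\,.
\end{equation}
This is the supersymmetry condition of \cite{CKZ}. It implies (\ref{linear}), the first equation being $\p_iB_i=0$. We now show that (\ref{bps}) makes $\varepsilon$ a Killing spinor in every completion, without using the explicit corrections to the transformation rules.

All derivatives of $\varepsilon$ in the exact gravitino variation can be expressed through $D\varepsilon$. On our spinor the variation therefore reduces to an algebraic term $M_a\varepsilon$. Here $M_a$ is a sum of terms $M_{a\,b_1\dots b_p}\gamma^{b_1\dots b_p}$ with tensor coefficients. These are at least linear in the curvatures, since the vacuum is maximally supersymmetric.

A nonzero frame component has positive degree, so it has more lower indices $+$ than $-$. If the $b$'s include $+$ but not $-$, the gamma matrices annihilate $\varepsilon$. The surviving terms thus have $a=+$ and degree one, and they preserve the kernel of $\gamma^+$. Hence
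\[
\delta\psi=z^{-1/2}\xi\,du\,,\qquad \gamma^+\xi=0\,,\qquad \xi=P\,h\,\varepsilon_0\,.
\]
By covariance under translations and dilatations, each order of $P$ is a finite sum of monomials $z^n\p_{i_1}\cdots\p_{i_n}$ with constant matrix coefficients. There is no term with $n=0$. Indeed, for constant $h$ the field $B$ is constant too, and all curvatures of degree one vanish.

On a bosonic solution, $\delta\psi$ solves the linearized gravitino equation, as in the Killing spinor identities of \cite{KalOrt}. Suppose that $\xi$ is nonzero for some solution, and keep the lowest order in $\alpha'$ at which this happens. At that order the equation is the two-derivative one, $\gamma^b(D_a\delta\psi_b-D_b\delta\psi_a)=0$. The $du$ term in (\ref{Deta}) drops out of the curl, and the component $a=+$ reads
\[
\gamma^i\p_i\xi+\frac3{2z}(1-\gamma^z)\xi=0\,.
\]
Splitting $\xi$ into eigenspinors $\xi_\pm$ of $\gamma^z$, we get
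\begin{equation}\label{dirac}
\p_z\xi_++\gamma^\alpha\p_\alpha\xi_-=0\,,\qquad \gamma^\alpha\p_\alpha\xi_+=\Big(\p_z-\frac3z\Big)\xi_-\,,
\end{equation}
and therefore $L\xi_+=0$.

This holds for every harmonic $h$, because (\ref{bps}) and (\ref{siklos}) can always be solved locally for $\Psi$ and $\Phi$. By linearity we may take $h=e^{ip_\alpha x^\alpha}\rho K_1(\rho)$, with $\rho=|p|z$ and $p\neq0$. Then $\xi_+$ decays as $\rho\to\infty$, so it is a multiple of $e^{ip_\alpha x^\alpha}\rho^2K_2(\rho)$. It also tends to zero as $\rho\to0$, because $P$ has no term with $n=0$. Since $\rho^2K_2(\rho)\to2$, we conclude that $\xi_+=0$, and (\ref{dirac}) gives $\xi_-=0$.

Finally, the equation $\Delta_Hh=0$ allows us to write $Ph\,\varepsilon_0=P_1h+P_2\,\theta h$, where $P_1$ and $P_2$ are spinor-valued polynomials in the $z\p_\alpha$, with the powers of $z$ on the left. As $K_0/K_1$ is not a rational function, vanishing on the modes above forces $P_1=P_2=0$. So $\xi=0$ for all $h$, a contradiction. Every solution obeying (\ref{bps}) thus preserves two supercharges to all orders.

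\subsection{The wave profile}\label{profile}

Supersymmetry relates the couplings in (\ref{normal}). Consider the tree-level boundary correlators of the stress tensor and the R-current at separated points. They are covariant under $SU(2,2|1)$. The linearized equations are those of Einstein--Maxwell theory, so the two-point functions are proportional to $1/G$ and $t/G$. Both operators lie in the supercurrent multiplet, which fixes the ratio of these functions. Hence $t$ keeps its value $4/3$.

The three-point functions are then linear in the vector $(1,\lambda,\mu,w,\nu,\kappa)/G$, and they determine it. The couplings $\lambda,\mu,w$ are measured by energy one-point functions \cite{HM}, and $\nu,\kappa$ by anomalies. The three-point function of the supercurrent has exactly two independent structures \cite{Osborn}. The vector therefore lies in a fixed two-dimensional linear space.

This space is spanned by (\ref{L0}) and by its first-order supersymmetric deformation \cite{HOT,LS,CRT1}. In our normalization, the four-derivative terms of the latter are proportional to
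\[
\mathcal X-\tfrac23C_{abcd}F^{ab}F^{cd}+\tfrac13\epsilon^{abcde}A_aR_{bcfg}R_{de}{}^{fg}+O(4)\,.
\]
Since the relations are linear, they hold to all orders:
\begin{equation}\label{relations}
t=\frac43\,,\qquad \mu=0\,,\qquad w=-\frac23\lambda\,,\qquad \nu=\frac13\lambda\,.
\end{equation}
The central charges are $\cc=\pi/8G$ and $\ca=(1-8\lambda)\cc$ \cite{NO}. As a check, the value of $\nu$ also follows from ${\rm Tr}\,R=16(\ca-\cc)$ and the anomaly Chern--Simons form \cite{CRT2}
\begin{equation}\label{anomaly}
\frac1{24\pi^2}\Big(k_{IJK}A^I\wedge F^J\wedge F^K-\frac18k_IA^I\wedge R_{ab}\wedge R^{ab}\Big)\,,
\end{equation}
where $k_{IJK}$ and $k_I$ are the cubic and linear anomalies.

The condition (\ref{bps}) is solved by a prepotential,
\begin{equation}\label{prepot}
\Psi_z=0\,,\qquad \Psi_\alpha=\varepsilon_{\alpha\beta}\p_\beta\chi\,,\qquad h=\frac{\p_z\chi}{2z}\,,\qquad L\chi=0\,.
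\end{equation}
Locally this is the general solution, up to a shift of $v$. Indeed, if $\p_z\chi=2zh$ with $h$ harmonic, then $L\chi$ is independent of $z$, and it can be cancelled by the constant of integration. In this gauge the left side of (\ref{siklos}) is just $L\Phi$.

We next split the right side into a part that can be integrated at once and a remainder. Define
\[
\ip fg=z^2\p_if\,\p_ig\,,\qquad \Lambda f=L(z^2f)=z^2Lf+4(\theta-1)f=(\Delta_H+2\theta-4)f\,.
\]
For harmonic $f$ and $g$ one has $\Delta_H\theta g=2\theta(\theta-2)g$, and the Leibniz rule gives
\begin{align}
\ip fg&=\tfrac12\Lambda(fg)-(\theta-2)(fg)\,,\label{i1}\\
\ip f{\theta g}&=\tfrac12\Lambda(f\theta g)+\theta f\,\theta g-2(\theta-2)(f\theta g)\,,\label{i2}\\
(\theta-2)\ip ff&=2\ip f{\theta f}-2(\theta f)^2\,.\label{i3}
\end{align}
From (\ref{bps}),
\begin{equation}\label{bsq}
b^2=\ip hh-2(\theta-2)h^2=\tfrac12\Lambda h^2-3(\theta-2)h^2\,,\qquad b_z^2=(\theta h)^2-2(\theta-2)h^2\,.
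\end{equation}
Moreover $\p_ib_i=0$ and (\ref{linear}) imply $Lb_z=0$ and $Lb_\alpha=-3b_\alpha/z^2$.

For the Gauss--Bonnet term, these last equations give
\[
\Lambda b^2=2z^2\p_ib_j\p_ib_j-6b_\alpha b_\alpha+4(\theta-1)b^2\,.
\]
With (\ref{i1})--(\ref{bsq}) we find
\begin{align}
z^2\p_ib_j\p_ib_j-5b_\alpha b_\alpha&=\tfrac12\Lambda b^2-2\theta b^2+2b_z^2\nonumber\\
&=\Lambda\big[\tfrac12\ip hh-4h\theta h\big]+16(\theta-2)(h\theta h)+2(\theta h)^2\,.\label{GB}
\end{align}
For the Chern--Simons term we allow a second harmonic function $g$, in view of the next section. We use
\[
2\p_j(\p_ig\,\p_jb_i)=\Delta(b_i\p_ig)+\p_ig\,\Delta b_i-b_i\Delta\p_ig\,,\qquad zb_i\p_ig=\ip hg-2h\theta g\,.
\]
Eliminating the last two Laplacians with the equations for $b_i$ and $g$, and then applying (\ref{i2}), we get
\begin{align}
z^3\p_j(\p_ig\,\p_jb_i)&=\tfrac12\Lambda\big[\ip hg-2h\theta g\big]-2\ip h{\theta g}+4(\theta-2)(h\theta g)\nonumber\\
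&=\Lambda\big[\tfrac12\ip hg-2h\theta g\big]+8(\theta-2)(h\theta g)-2\,\theta h\,\theta g\,.\label{CS}
\end{align}
For the $w$ term, we take one more divergence of
\[
\p_i(z\,\p_ih\,\p_jh)=2\p_zh\,\p_jh+\tfrac z2\p_j(\p_ih\,\p_ih)\,,
\]
subtract the trace and polarize. The result is
\begin{equation}\label{WFF}
z^3\p_i\p_j\big[z\,\p_{\langle i}h\,\p_{j\rangle}g\big]=\tfrac16\Lambda\ip hg+2\,\theta h\,\theta g\,.
\end{equation}

Now insert (\ref{bsq})--(\ref{WFF}), with $g=h$, into (\ref{siklos}). The coefficient of $(\theta h)^2$ is $16\lambda-32\nu+8w$, which vanishes by (\ref{relations}). We are left with
\begin{equation}\label{split}
L\Phi=\Lambda\Upsilon+(\theta-2)\Xi\,,
\end{equation}
where
\begin{equation}\label{minimal}
\Upsilon=\frac43h^2+\frac{\cc-\ca}{\cc}\Big(\frac79\ip hh-\frac{16}3h\theta h\Big)\,,\qquad
\Xi=-\frac{32}3\Big(1-\frac{\cc-\ca}{\cc}\,\theta\Big)h^2\,.
\end{equation}
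Since $z^2L(\theta-2)=(\theta-4)\Delta_H$, the general solution is
\begin{equation}\label{solution}
\Phi=z^2\Upsilon+(\theta-2)W+\Phi_h\,,\qquad \Delta_HW=z^2\,\Xi\,,\qquad L\Phi_h=0\,.
\end{equation}
Equations (\ref{prepot}), (\ref{minimal}) and (\ref{solution}) give the supersymmetric gyratons of every completion of the minimal theory. At $\ca=\cc$ they integrate the generalized Siklos equation of \cite{CKZ}.

\section{Inclusion of vector multiplets}

We now add any number of abelian vector multiplets, and let the coefficients of the completion depend on their scalars. We expand around the supersymmetric vacuum. The graviphoton $A$ is the combination of gauge fields that couples to the gravitino with unit charge. The other gauge fields $A^m$ are chosen to have no kinetic mixing with it, so that they are dual to flavour currents. We take
\[
A=h\,du\,,\qquad A^m=h^m du\,,
\]
and keep the scalars at their vacuum values.

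The scalar field equations then hold, because they are scalars built from the curvatures. The reduction of section~\ref{action} applies to the action at fixed scalars. Writing $A^I=(A,A^m)$, it gives (\ref{normal}) with couplings $t_{IJ}$, $w_{IJ}$, $\nu_I$, $\kappa_{IJK}$, and possibly a term $FFF$. The variations of this last term are quadratic in the Maxwell equations and cubic in the Einstein equations, so they vanish. Thus all $h^I$ are harmonic, and (\ref{siklos}) holds with the gauge indices summed.

The argument of section~\ref{spinors} also carries over. On our spinor, the gaugino variations reduce to terms $M_{b_1\dots b_p}\gamma^{b_1\dots b_p}\varepsilon$ whose coefficients vanish in the vacuum. A component of positive degree contains $\gamma^+$ but not $\gamma^-$, so these variations are zero. The gravitino variation is as before, with $\xi=P_Ih^I\varepsilon_0$, and each $h^I$ can be switched on separately to show that $\xi=0$. The condition (\ref{bps}) on the graviphoton is therefore sufficient for any harmonic $h^m$.

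The new couplings are fixed by the three-point functions involving flavour current multiplets. The correlator of one supercurrent and two such multiplets has a single structure, and so does that of two supercurrents and one such multiplet \cite{Osborn,BHT}. The first is realized by the two-derivative theory, so $w_{mn}=0$. The second is realized by the four-derivative invariant of \cite{HOT}, in the form given in \cite{CRT2}. To all orders, the new terms that affect (\ref{siklos}) are therefore
\[
-\frac14t_{mn}F^m_{ab}F^{n\,ab}+\nu_m\Big(\epsilon^{abcde}A^m_aR_{bcfg}R_{de}{}^{fg}+4\,C^{abcd}F^m_{ab}F_{cd}\Big)\,.
\]
The coefficient of the flavour two-point function is $\tau_{mn}=4\cc\,t_{mn}=-3\,{\rm Tr}\,RQ_mQ_n$ \cite{AFGJ}, and (\ref{anomaly}) gives $\nu_m=-k_m/384\cc$.

Let $g=\nu_mh^m$. The right side of (\ref{siklos}) acquires the term $-t_{mn}\ip{h^m}{h^n}$, together with $16$ times the sum of (\ref{CS}) and (\ref{WFF}). The terms $\theta h\,\theta g$ cancel again. The solution keeps the form (\ref{solution}), with
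\begin{align}
\Upsilon={}&\frac43h^2+\frac{\cc-\ca}{\cc}\Big(\frac79\ip hh-\frac{16}3h\theta h\Big)-\frac{\tau_{mn}}{8\cc}h^mh^n+\frac{k_m}{36\cc}\Big(3h\theta h^m-\ip h{h^m}\Big)\,,\label{Ups}\\
\cc\,\Xi={}&\frac14\tau_{mn}h^mh^n-\frac{32}3\big(\cc-(\cc-\ca)\theta\big)h^2-\frac13k_m\,h\theta h^m\,.\label{Xi}
\end{align}
This establishes (\ref{main}).

For a thin beam on the boundary everything is elementary. Put $r^2=x^2+y^2$, $\varrho^2=z^2+r^2$ and $s=z^2/\varrho^2$, and let $\K=z^2/\varrho^4$ be the Poisson kernel of H$^3$. With arbitrary functions $q^I(u)=(q,q^m)$, take
\begin{equation}\label{beam}
h^I=\frac{q^I}\pi\K\,,\qquad \chi=\frac q\pi\big(\ln\varrho^2-s\big)\,.
\end{equation}
One has $\theta\K=(2-4s)\K$ and
\[
\Delta_H\frac{s^n}{\varrho^2}=\frac{4(n-1)}{\varrho^2}\big(ns^n-(n+1)s^{n+1}\big)\,,\qquad
\Delta_H\frac{s\ln\varrho^2}{\varrho^2}=-\frac{8s^2}{\varrho^2}\,.
\]
The equation for $W$ is then solved by
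\begin{equation}\label{Wbeam}
W=\frac1{\pi^2\cc\,\varrho^2}\left[-\frac{\mathcal Q}{12}\big(s\ln\varrho^2+s^2\big)+\frac1{24}\big(64(\cc-\ca)q^2-k_mq^mq\big)s^3\right],
\end{equation}
where
\begin{equation}\label{Q}
\mathcal Q=\frac14\tau_{mn}q^mq^n+\frac13k_mq^mq-\frac{32}3(3\cc-2\ca)\,q^2\,.
\end{equation}
Together with (\ref{prepot}), (\ref{solution}) and (\ref{Ups}), this is a closed-form gyraton that is supersymmetric and exact to all orders in $\alpha'$.

\section{Holographic stress tensor}

Let the boundary values $j^I(u,x^\alpha)=(j,j^m)$ of the functions $h^I$ be smooth and supported in a disc of radius $r_0$. Denote their integrals over the plane by $q^I(u)$. We take $h^I$ and $\chi$ to be the convolutions of the sources with the kernels in (\ref{beam}), and set
\[
\Phi_h=0\,,\qquad W=-\int_{{\rm H}^3}\mathcal G\,z^2\,\Xi\;d{\rm vol}\,,\qquad \mathcal G=\frac{\coth d-1}{4\pi}\,,
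\]
where $d$ is the geodesic distance. The integral converges because $\Xi$ is bounded and is $O(z^4/\varrho^8)$ at large $\varrho$. The resulting profile is smooth for $z>0$, and tends to zero at the boundary and at infinity. By the maximum principle for $L$, it is the only solution of (\ref{split}) that does so.

Outside the support of the sources the boundary metric is a Ricci-flat pp-wave, and it is flat if $j$ does not depend on $u$. In this region the bulk fields deviate from the vacuum on that pp-wave only by normalizable terms. Only the linearized equations enter the stress tensor, and they are those of Einstein gravity with Newton constant $G$. Hence \cite{dHSS}
\[
\langle T_{uu}\rangle=\frac{2\cc}{\pi^2}\Phi^{(4)}\,,\qquad \langle T_{u\alpha}\rangle=\frac{2\cc}{\pi^2}\Psi_\alpha^{(4)}\,,
\]
where the superscript denotes the coefficient of $z^4$.

In this region $h^I=O(z^2)$, so $z^2\Upsilon$ and $z^2\Xi$ are $O(z^6)$. The expansion $W=z^2W_2+z^4W_4+\dots$ thus satisfies $8W_4=-\Delta_\perp W_2$, and $\Phi^{(4)}=2W_4$. The coefficient $W_2$ follows from the boundary behaviour $\mathcal G\to z^2\K(x-x',z')/2\pi$. We obtain
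\begin{align}
\langle T_{uu}(x)\rangle&=\frac1{4\pi^3}\,\Delta_\perp\int\frac{dz}z\,d^2x'\;\K(x-x',z)\;\cc\,\Xi(x',z)\,,\label{Tuu}\\
\langle T_{u\alpha}(x)\rangle&=\frac{\cc}{\pi^3}\,\varepsilon_{\alpha\beta}\p_\beta\int d^2x'\,\frac{j(x')}{|x-x'|^4}\,.
\end{align}
By (\ref{Xi}), these exact expressions are linear in the anomalies.

To find the behaviour at large $r=|x|$, we split the integral (\ref{Tuu}) according to the size of $\varrho'=(z^2+|x'|^2)^{1/2}$. We have
\[
|\Delta_\perp\K|\le{\rm const}\cdot\frac{z^2}{(z^2+|x-x'|^2)^3}\,,
\]
so the regions $\varrho'<2r_0$ and $\varrho'>r/2$ each contribute $O(r^{-6})$. Between them we may replace $\Delta_\perp\K$ by $16z^2/r^6$ and $h^I$ by $q^I\K/\pi$. The relative errors are $O(\varrho'/r)$ and $O(r_0/\varrho')$, and they also contribute $O(r^{-6})$. Finally,
\[
\int d^2x'\,\K^2=\frac\pi{3z^2}\,,\qquad \int d^2x'\,\K\,\theta\K=-\frac\pi{3z^2}\,.
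\]
The remaining integral is logarithmic, and gives
\begin{equation}\label{tail}
\langle T_{uu}\rangle=\frac{4\mathcal Q}{3\pi^4}\,\frac{\ln r}{r^6}+O(r^{-6})\,,
\end{equation}
with $\mathcal Q$ as in (\ref{Q}). This agrees with the expansion of (\ref{Wbeam}). In the minimal theory the coefficient of $\ln r/r^6$ is $-128(3\cc-2\ca)q^2/9\pi^4$.

We can now decide when the two-derivative gyratons are exact. Suppose first that $\ca=\cc$ and $k_m=0$. Then $\lambda$, $\mu$, $w_{IJ}$ and $\nu_I$ all vanish, and (\ref{siklos}) is the two-derivative equation. After the field redefinition of section~\ref{action}, every gyraton is exact, whether supersymmetric or not.

Conversely, suppose that a field redefinition maps the two-derivative gyratons of this section to solutions of (\ref{normal}). We normalize the $A^m$ so that $t_{mn}$ is the same in both theories. By the rules of section~\ref{action}, a vector or a symmetric tensor that is linear in the curvatures reduces on shell to terms that are at least quadratic. By section~\ref{eom}, the redefinition therefore leaves $h^I$ and $\Psi$ unchanged. It shifts $\Phi$ by $z^2$ times a bilinear in the quantities $z^n\p_{i_1}\cdots\p_{i_n}h^I$.

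This shift tends to zero at the boundary and at infinity, so the shifted profile is the one constructed above. The shift is also $O(z^6)$ outside the support of the sources, so $\Phi^{(4)}$ keeps its two-derivative value. By (\ref{tail}), the ratio $\mathcal Q/\cc$ must then equal $t_{mn}q^mq^n-\frac{32}3q^2$ for all $q^I$. This forces $\ca=\cc$ and $k_m=0$.

Since ${\rm Tr}\,R=16(\ca-\cc)$, we conclude that \emph{the two-derivative gyratons are all exact, up to a local field redefinition, if and only if all mixed gauge-gravitational anomalies vanish.}

\section{Final remarks}

We have extended the AdS gyratons of \cite{CKZ} to every higher-derivative completion of five-dimensional gauged supergravity with abelian vector multiplets. The supersymmetry condition and the Killing spinors are uncorrected, while the wave profile and the stress tensor are determined by the anomalies. The expectation of \cite{FZ,CKZ} that gyratons receive no corrections holds for the anomalies of $\mathcal N=4$ super Yang--Mills theory. It fails whenever $\ca\neq\cc$.

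Our statements concern formal power series in $\alpha'$ in the five-dimensional effective theory. They do not cover the gyratons on domain walls found in \cite{CKZ}. There the background itself is corrected and the scalars run, so infinitely many couplings can contribute. Nor have we treated the Kaluza--Klein modes of a ten-dimensional embedding.

The combination $3\cc-2\ca$ in (\ref{Q}) is the one that the conformal collider bound $\ca/\cc\le3/2$ requires to be nonnegative, and it vanishes for free vector multiplets \cite{HM}. In the minimal theory the bound thus fixes the sign of the tail (\ref{tail}). It would be interesting to derive this directly in field theory. One may also ask whether (\ref{Tuu}), which involves only anomalies, holds in every $\mathcal N=1$ superconformal theory.

\end{document}
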